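# A short variational proof of well-posedness for the generalized Stokes system on domains with cylindrical ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Nistor and Wendland proved that the Dirichlet problem for a generalized Stokes operator on a domain with straight cylindrical ends is well posed in $H^{m+1}\times H^m$ for every integer $m\ge0$. Their proof uses layer potentials and two pseudodifferential calculi. We give a short, self-contained proof. Two inequalities are proved on bounded cells and summed, the Riesz representation theorem is applied twice, and difference quotients give the regularity. We also obtain necessary and sufficient conditions on the nonnegative potentials for the boundary value operator to be invertible.

## 1. Introduction

### Setting

Let $M$ be a smooth Riemannian $n$-manifold without boundary that is the union of a compact set and an end $M'\times(-1,\infty)$. Here $M'$ is closed, possibly disconnected, and the end has the product metric $g'+dt^2$.

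Let $\Omega\subset M$ be open and connected, lying on one side of its smooth boundary $\Gamma\neq\emptyset$. Assume that its intersection with the end is $\Omega'\times(-1,\infty)$. The cross-section $\Omega'$ has finitely many components $\omega$. Those with $\partial\omega=\emptyset$ are the components of $M'$ contained in $\Omega'$.

Let $V$ be a smooth Hermitian endomorphism of the complexified tangent bundle, and let $V_0$ be a smooth function. We assume throughout that
$$V\ge0,\qquad V_0\ge0,$$
and that both are independent of $t$ on the end. There we denote them by $\widehat V$ and $\widehat V_0$. This is the setting of [1], with $t$ reversed and shifted.

Put $\operatorname{Def}u=\frac12\mathcal L_ug$ and $L=2\operatorname{Def}^*\operatorname{Def}$. A *Killing field* is a solution of $\operatorname{Def}u=0$. The generalized Stokes operator is
$$\Xi(u,p)=\big(Lu+Vu+\nabla p,\ \nabla^*u-V_0p\big),\qquad \nabla^*=-\operatorname{div}.$$
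We omit bundles from the notation for Sobolev spaces, and $H^{-1}$ is the antidual of $H^1_0$.

**Theorem 1.** *Assume the following.*

* **(H1)** *$V_0\not\equiv0$ on $\Omega$, and $\widehat V_0\not\equiv0$ on each component $\omega$ of $\Omega'$.*
* **(H2)** *If $\partial\omega=\emptyset$, then the only Killing field $u$ on $\omega\times(0,1)$ with $Vu=0$ is $u=0$.*

*Then, for every integer $m\ge0$, the map $(u,p)\mapsto(\Xi(u,p),u|_\Gamma)$ is an isomorphism*
$$H^{m+1}(\Omega)\times H^m(\Omega)\longrightarrow H^{m-1}(\Omega)\times H^m(\Omega)\times H^{m+1/2}(\Gamma).$$
*In particular, for every $f\in H^{m+1/2}(\Gamma)$, the problem $\Xi(u,p)=0$, $u|_\Gamma=f$ has a unique solution in $H^{m+1}(\Omega)\times H^m(\Omega)$, and*
$$\|u\|_{H^{m+1}(\Omega)}+\|p\|_{H^m(\Omega)}\le C_m\|f\|_{H^{m+1/2}(\Gamma)}.$$

This contains the main theorem of Kohr, Nistor and Wendland [1, Theorem 1.1]. Their hypotheses (i)–(iii) are nonnegativity and (H1). Their hypothesis (iv) is written "$\widehat V\not\equiv0$" on each $\omega$ with $\partial\omega=\emptyset$.

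For scalar $V$, hypothesis (iv) says that $\widehat V$ is positive definite at some point of $\omega$. For matrix-valued $V$ it must be read in this same way. That is the condition used in their proof (see Definition 2.12 ff. and the positivity assumptions in §8 of [1]), and Example 7 below shows that a merely nonzero matrix does not suffice. Positive definiteness at one point implies (H2), because a Killing field that vanishes on an open set vanishes identically (Lemma 3).

### Previous results

To my knowledge, the only previous proof is the one in [1]. It develops jump relations for pseudodifferential operators on manifolds with cylindrical ends and inverts $\Xi$ on $M$, following [2]. It then inverts boundary integral operators using their indicial families and a Fredholm criterion. The authors remark that a proof based on the Riesz representation theorem "seems out of reach".

The analogous theorem for the Laplacian is due to Mitrea and Nistor [3]. For the Stokes system on domains in compact manifolds, see [4, 5] for layer potentials and [6] for a variational treatment. For Euclidean domains with outlets, see [7, Chapter VI] and [8].

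### What is new

The contribution is a proof by the Riesz theorem. It uses no pseudodifferential operators, layer potentials, Fredholm theory or elliptic regularity theorems, and no result from [1]. The hypothesis (H2) is also weaker than that of [1], and (H1)–(H2) are necessary for the isomorphism (Proposition 6). We do not address the separate results of [1] on the layer potentials themselves.

The obstacle to an energy proof is that $(V_0p,p)$ controls the pressure only where $V_0>0$. However, eliminating the velocity produces the quadratic form
$$\|\nabla p\|_{H^{-1}}^2+(V_0p,p),$$
up to equivalence. This form is coercive on each bounded cell on which $V_0\not\equiv0$. It is also superadditive over disjoint cells, so it is coercive on $\Omega$.

The individual tools are classical. Lemma 2 is the Lions–Nečas inequality [9] together with Korn's inequality, proved along the lines of [10, Chapter III]; see [11] for Korn's inequality on manifolds. Lemma 3 is the usual rigidity of Killing fields (compare [12]). The compactness argument is Peetre's [13], and the difference quotient method is Nirenberg's [14]. Cutting pipes into cells is familiar from [7, 8], and eliminating the velocity is the standard Schur complement construction. We include all these arguments.

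### Conventions and background

We write $\|\cdot\|_{k,Q}$ for the norm of $H^k(Q)$, and drop $Q$ when $Q=\Omega$. The symbol $\lesssim$ means inequality up to a constant.

Cover $\overline\Omega$ by finitely many relatively compact charts together with the positive integer $t$-translates of finitely many more. At $\Gamma$ use boundary normal coordinates, so that $\Omega=\{x_n>0\}$, $g^{nn}=1$, and $g^{kn}=0$ for $k<n$. Fix a subordinate partition of unity $(\chi_\alpha)$ that is periodic for large $t$. The cover has bounded overlap, and
$$\|u\|_k^2\simeq\sum_\alpha\|\chi_\alpha u\|_k^2\qquad(k\ge0).\tag{1}$$
The spaces $H^s(\Gamma)$ have the same local description [15].

We use elementary Hilbert and Sobolev space theory, including these two textbook facts.

* **Rellich's theorem.** On a relatively compact Lipschitz domain $Q$, the inclusion $H^1(Q)\subset L^2(Q)$ is compact. By duality, so is $L^2(Q)\subset H^{-1}(Q)$.
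* **The trace theorem.** For $m\ge0$, restriction $H^{m+1}(\Omega)\to H^{m+1/2}(\Gamma)$ is bounded, has a bounded right inverse, and has kernel $H^{m+1}\cap H^1_0$. This is the half-space theorem, transferred by the partition of unity.

## 2. Two local lemmas

Cut $\Omega$ at $t=0,1,2,\dots$. This produces the *cells*
$$Q_0=\Omega\setminus\big(\Omega'\times[0,\infty)\big)\qquad\text{and}\qquad\omega\times(j,j+1),\quad j=0,1,2,\dots$$
They are disjoint and cover $\Omega$ up to a null set. They are connected; for $Q_0$, note that stretching the $t$-axis gives a diffeomorphism onto $\Omega$. Each cell has compact closure and is locally modelled on $(0,\infty)^k\times\mathbb R^{n-k}$ with $k\le2$. Up to translations, which preserve $g$, $V$ and $V_0$, there are only finitely many cells.

In coordinates, let $u_k$ be the covariant components of $u$, and put $e_{jk}(u)=\frac12(\partial_ju_k+\partial_ku_j)$. The difference $e(u)-\operatorname{Def}u$ is of order zero in $u$, with smooth coefficients. Moreover,
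$$\partial_i\partial_ju_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}.\tag{2}$$

**Lemma 2.** *On each cell $Q$, for all functions $p\in L^2(Q)$ and vector fields $u\in H^1(Q)$,*
$$\|p\|_{0,Q}\lesssim\|\nabla p\|_{-1,Q}+\|p\|_{-1,Q},\qquad \|u\|_{1,Q}\lesssim\|\operatorname{Def}u\|_{0,Q}+\|u\|_{0,Q}.$$

*Proof.* For an open set $D\subset\mathbb R^n$ and $p\in L^2(D)$, put
$$N_D(p)^2=\|p\|_{-1,D}^2+\sum_i\|\partial_ip\|_{-1,D}^2.$$
Plancherel's theorem gives $N_{\mathbb R^n}(p)=\|p\|_{0,\mathbb R^n}$.

Suppose that $D=(0,\infty)\times D'$, with coordinates $(x,y)$. We suppress $y$ in the formulas. Extend $p$ to $\widetilde D=\mathbb R\times D'$ by setting
$$\tilde p(x)=3p(-x)-2p(-x/2)\qquad(x<0).$$
For $\phi\in C_c^\infty(\widetilde D)$, define
$$P_0\phi(x)=\phi(x)+3\phi(-x)-4\phi(-2x),\qquad P_1\phi(x)=\phi(x)-3\phi(-x)+2\phi(-2x).$$
Both functions vanish at $x=0$. They therefore belong to $H^1_0(D)$, with norms $\lesssim\|\phi\|_{1,\widetilde D}$. Direct computation gives
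$$\int_{\widetilde D}\tilde p\,\phi=\int_Dp\,P_0\phi,\qquad P_0\partial_x=\partial_xP_1,\qquad P_0\partial_y=\partial_yP_0.$$
Hence $N_{\widetilde D}(\tilde p)\lesssim N_D(p)$. After $k$ such reflections we obtain
$$\|p\|_{0,D}\lesssim N_D(p)\qquad\text{on }D=(0,\infty)^k\times\mathbb R^{n-k}.$$
Applying this to each first derivative of $u\in H^1(D)$ and using (2) gives
$$\|u\|_{1,D}\lesssim\|e(u)\|_{0,D}+\|u\|_{0,D}.$$

Finally, apply these two inequalities to $\chi p$ and $\chi u$, where $\chi$ runs through a finite partition of unity on $\overline Q$ subordinate to such model charts. The terms $(\partial_i\chi)p$ are bounded in $H^{-1}$ by $C\|p\|_{-1,Q}$. The terms $e(\chi u)-\chi\operatorname{Def}u$ are bounded in $L^2$ by $C\|u\|_{0,Q}$. Summing proves the lemma. ∎

**Lemma 3.** *A Killing field $u\in H^1(G)$ on a connected open set $G\subset M$ is smooth. If it vanishes on a nonempty open subset, then $u=0$.*

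*Proof.* By (2), in each chart the vector $z=(u_k,\partial_ju_k)_{j,k}$ satisfies a system $\partial_iz=B_iz$, $1\le i\le n$, with smooth matrices $B_i$. By iteration, $z$ lies in every $H^l_{\rm loc}$, so it is smooth. Uniqueness for linear ODEs along coordinate segments shows that the closed set $\{u=0,\ \nabla u=0\}$ is also open. ∎

## 3. Two global inequalities

**Proposition 4.** *Assume (H1) and (H2). For all $u\in H^1_0(\Omega)$ and $p\in L^2(\Omega)$,*
$$\|u\|_1^2\lesssim\|\operatorname{Def}u\|_0^2+(Vu,u),\tag{3}$$
$$\|p\|_0^2\lesssim\|\nabla p\|_{-1}^2+(V_0p,p).\tag{4}$$

*Proof.* We use the following compactness argument. Let $T$ and $J$ be bounded operators between Hilbert spaces, with $T$ injective and $J$ compact. Then
$$\|x\|\lesssim\|Tx\|+\|Jx\|\quad\text{implies}\quad\|x\|\lesssim\|Tx\|.\tag{5}$$
Indeed, otherwise there are unit vectors $x_l$ with $Tx_l\to0$. Along a subsequence $Jx_l$ converges, so $x_l$ is Cauchy. Its limit is a unit vector in $\ker T$, a contradiction.

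*The velocity.* On a cell $Q$, consider $Tu=(\operatorname{Def}u,V^{1/2}u)\in L^2\times L^2$, defined on the fields $u\in H^1(Q)$ with zero trace on $\Gamma\cap\partial Q$. We claim that $T$ is injective.

If $Q=\omega\times(j,j+1)$ with $\partial\omega=\emptyset$, this is (H2). Every other cell has an open piece of $\Gamma$ in its boundary. For $Q_0$ this holds because $\Gamma\ne\emptyset$ and $\Gamma$ is a product for $t>-1$. If $Tu=0$, extend $u$ by zero across that piece into a small ball. The extension is an $H^1$ Killing field that vanishes on an open set, so $u=0$ by Lemma 3.

Lemma 2, Rellich's theorem and (5) now give
$$\|u\|_{1,Q}^2\lesssim\|\operatorname{Def}u\|_{0,Q}^2+\|V^{1/2}u\|_{0,Q}^2.$$
One constant serves for all cells, since there are finitely many up to translation. Summing gives (3).

*The pressure.* Consider $Tp=(\nabla p,V_0^{1/2}p)\in H^{-1}(Q)\times L^2(Q)$, defined on $L^2(Q)$. By (H1) and the $t$-independence of $V_0$ for $t>-1$, we have $V_0\not\equiv0$ on every cell. If $Tp=0$, then $p$ is constant, and hence zero. As before, we obtain
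$$\|p\|_{0,Q}^2\lesssim\|\nabla p\|_{-1,Q}^2+\|V_0^{1/2}p\|_{0,Q}^2,$$
with one constant for all cells.

Extension by zero identifies the spaces $H^1_0(Q)$ with mutually orthogonal subspaces of $H^1_0(\Omega)$. Bessel's inequality therefore gives
$$\sum_Q\|F\|_{-1,Q}^2\le\|F\|_{-1}^2\qquad\text{for all }F\in H^{-1}(\Omega).$$
Summing over the cells and taking $F=\nabla p$ gives (4). ∎

## 4. Proof of Theorem 1

Put
$$X^m=\big(H^{m+1}(\Omega)\cap H^1_0(\Omega)\big)\times H^m(\Omega),\qquad Y^m=H^{m-1}(\Omega)\times H^m(\Omega).$$
The operator $\Xi$ maps $H^{m+1}\times H^m$ boundedly into $Y^m$. By the trace theorem, we may subtract from $u$ an $H^{m+1}$ extension of the boundary datum. Thus Theorem 1 reduces to the following statement.

**Proposition 5.** *Under (H1) and (H2), $\Xi:X^m\to Y^m$ is an isomorphism for every integer $m\ge0$.*

*Proof.* **The case $m=0$.** By (3),
$$a(u,v)=2(\operatorname{Def}u,\operatorname{Def}v)+(Vu,v)$$
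is an equivalent inner product on $H^1_0$. By the Riesz theorem, $A=L+V:H^1_0\to H^{-1}$ is an isomorphism. The system $\Xi(u,p)=(h,r)$ is therefore equivalent to
$$u=A^{-1}(h-\nabla p),\qquad Sp=\nabla^*A^{-1}h-r,$$
where $S=\nabla^*A^{-1}\nabla+V_0$ is a bounded operator on $L^2$. We have
$$(Sp,q)=a(A^{-1}\nabla p,A^{-1}\nabla q)+(V_0p,q).$$
For $q=p$, the first term is comparable to $\|\nabla p\|_{-1}^2$. So, by (4), $(Sp,q)$ is an equivalent inner product on $L^2$. By the Riesz theorem again, $S$ is an isomorphism. This proves the case $m=0$.

**From $m$ to $m+1$.** Assume the result for $m$. It suffices to show that $U\in X^m$ and $\Xi U\in Y^{m+1}$ imply $U\in X^{m+1}$.

Put
$$W=(w,q)=\chi_\alpha U,\qquad \kappa_\alpha=\|\Xi W\|_{Y^{m+1}}+\|W\|_{X^m}.$$
The first row of the commutator $[\Xi,\chi_\alpha]$ has order one in the velocity and order zero in the pressure. Its second row has order zero in the velocity and does not involve the pressure. The commutator thus maps $X^m$ into $Y^{m+1}$, and bounded overlap gives
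$$\sum_\alpha\kappa_\alpha^2\lesssim\|\Xi U\|_{Y^{m+1}}^2+\|U\|_{X^m}^2.\tag{6}$$
We show that $W\in X^{m+1}$ with $\|W\|_{X^{m+1}}\lesssim\kappa_\alpha$. The constants will not depend on $\alpha$, because there are finitely many charts up to translation.

*Tangential derivatives.* Let $i<n$ in a boundary chart, or $i\le n$ in an interior chart. For small $s\neq0$, let $\tau_s$ be translation by $s$ in $x_i$, acting on components, and put $\delta_s=(\tau_s-1)/s$. Then $\delta_sW\in X^m$ and
$$\Xi\,\delta_sW=\delta_s(\Xi W)-\Xi_s\tau_sW,$$
where $\Xi_s$ is obtained by applying $\delta_s$ to the coefficients of $\Xi$.

These coefficients are smooth, so $\|\Xi_s\tau_sW\|_{Y^m}\lesssim\|W\|_{X^m}$ uniformly in $s$. Also, $\delta_s:H^k\to H^{k-1}$ is bounded uniformly in $s$ for each $k\ge0$; the case $k=0$ is dual to the case $k=1$. The induction hypothesis gives
$$\|\delta_sW\|_{X^m}\lesssim\|\Xi\,\delta_sW\|_{Y^m}\lesssim\kappa_\alpha.$$
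Letting $s\to0$ and using weak compactness, we obtain $\partial_iW\in X^m$ with norm $\lesssim\kappa_\alpha$. In an interior chart this is all we need.

*Normal derivatives.* In a boundary chart, it remains to estimate $\partial_n^2w$ and $\partial_nq$ in $H^m$. For a distribution $F$ on $\{x_n>0\}$, write $F\equiv0$ if $F\in H^m$ with norm $\lesssim\kappa_\alpha$. We already know this for every other derivative of $w$ of order at most two, and for every other derivative of $q$ of order at most one.

Up to terms of lower order, and with summation over repeated indices,
$$(Lw)^k=-g^{ij}\partial_i\partial_jw^k-g^{kj}\partial_j\partial_iw^i,\qquad(\nabla q)^k=g^{kj}\partial_jq,\qquad\nabla^*w=-\partial_iw^i.$$
Recall that $g^{nn}=1$ and $g^{kn}=0$ for $k<n$. The first row of $\Xi W$ lies in $H^m$, which gives
$$\partial_n^2w^k\equiv0\quad(k<n),\qquad -2\partial_n^2w^n+\partial_nq\equiv0.$$
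The second row lies in $H^{m+1}$. Differentiating it in $x_n$ gives
$$\partial_n^2w^n+V_0\,\partial_nq\equiv0.$$
Hence $(1+2V_0)\partial_nq\equiv0$. Since $V_0\ge0$, we get $\partial_nq\equiv0$, and then $\partial_n^2w^n\equiv0$.

Thus $\|\chi_\alpha U\|_{X^{m+1}}\lesssim\kappa_\alpha$ for all $\alpha$. By (1), (6) and the induction hypothesis, $U\in X^{m+1}$ and $\|U\|_{X^{m+1}}\lesssim\|\Xi U\|_{Y^{m+1}}$. This proves Proposition 5 and Theorem 1. ∎

## 5. Sharpness of the hypotheses

This section is not needed for the proof of Theorem 1.

**Proposition 6.** *If (H1) or (H2) fails, then $\Xi:X^m\to Y^m$ is not an isomorphism for any $m\ge0$.*

*Proof.* If $\Omega'=\emptyset$, then $\Omega$ is bounded and failure means that $V_0$ vanishes on $\Omega$. In that case $(0,1)$ lies in the kernel.

Otherwise, we find on some $\omega\times(0,\infty)$ a smooth, nonzero, $t$-independent solution of $\Xi U_0=0$ whose velocity vanishes on $\partial\omega\times(0,\infty)$. If (H1) fails, choose $\omega$ on which $\widehat V_0$ vanishes and take $U_0=(0,1)$. If (H2) fails, take $U_0=(u,0)$, where $u\ne0$ is a Killing field with $Vu=0$.

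To see that this $u$ is independent of $t$, write $u=Z+b\,\partial_t$ with $Z$ tangent to $\omega$. The Killing equations give
$$\partial_tb=0,\qquad\operatorname{div}_\omega Z=0,\qquad\partial_tZ+\nabla_\omega b=0.$$
Hence $b$ is harmonic on the closed manifold $\omega$. So $b$ is constant and $\partial_tZ=0$.

Now fix $0\ne\psi\in C_c^\infty(1,2)$ and put $U_R=\psi(t/R)U_0\in X^m$. As $R\to\infty$,
$$\|U_R\|_{X^m}\gtrsim R^{1/2},\qquad\|\Xi U_R\|_{Y^m}\lesssim R^{-1/2}.$$
So $\Xi$ has no bounded inverse. ∎

**Example 7 (a nonzero matrix $\widehat V$ is not enough).** Let $M=S^1\times\mathbb R$ with coordinates $(\theta,t)$, and let $\Omega=S^1\times(0,\infty)$. Take $V_0=1$, and let $V$ be the orthogonal projection onto $\partial_\theta$.

Suppose that $(u,p)\in H^1\times L^2$ solves $\Xi(u,p)=0$ with $u|_\Gamma=\partial_t$. Let $b(t)$ and $c(t)$ be the means over $S^1$ of $u^t$ and $p$. Averaging the equations gives
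$$-2b''+c'=0,\qquad b'+c=0.$$
Hence $b''=0$. Since $b\in L^2(0,\infty)$, we get $b=0$, which contradicts $b(0)=1$. So even the problem with boundary data alone is not solvable here. This is why hypothesis (iv) of [1] must be read as in Section 1 when $V$ is matrix-valued.
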